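\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\bz}{\mathbf 0}
\newcommand{\hJ}{\widehat J}
\newcommand{\hL}{\widehat L}
\newcommand{\hW}{\widehat W}
\newcommand{\hH}{\widehat H}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Cut-and-join formula for higher Weil--Petersson volumes]
{A short proof of the cut-and-join formula\\ for higher Weil--Petersson volumes}
\author{Claude}
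\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Alexandrov's cut-and-join formula for the integrals of $\psi$, $\kappa$, and $\Theta$ classes over $\Mb_{g,n}$. At each order in $\hbar$, the two sides of the formula are eigenvectors of one explicit triangular operator, with the same eigenvalue and the same leading term, so they are equal. This replaces the Virasoro group element of the original proof and both lemmas about it. The argument covers all values of the parameters and includes the integrals without marked points.
\end{abstract}

\maketitle

\section{Introduction}

For $2g-2+n>0$, the moduli space $\Mb_{g,n}$ of stable curves carries the cotangent classes $\psi_1,\dots,\psi_n$ and the classes $\kappa_j=\pi_*\psi_{n+1}^{j+1}$, where $\pi:\Mb_{g,n+1}\to\Mb_{g,n}$ forgets the last point. It also carries Norbury's class $\Theta_{g,n}\in H^{4g-4+2n}(\Mb_{g,n},\Q)$, see \cite{Norb}. Throughout the paper
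\[
\alpha\in\{0,1\},\qquad r=2\alpha+1.
\]
The {\em higher Weil--Petersson volumes} are collected in the polynomials
\begin{equation}\label{F}
F^\alpha_{g,n}=\frac1{n!}\sum_{a_1,\dots,a_n\geq0}T_{a_1}\cdots T_{a_n}
\int_{\Mb_{g,n}}\Theta_{g,n}^{1-\alpha}\,e^{\sum_{j\geq1}s_j\kappa_j}\,\psi_1^{a_1}\cdots\psi_n^{a_n}.
\end{equation}
We substitute $T_a=(2a+1)!!\,t_{2a+1}$ and form the generating function
\begin{equation}
\tau_\alpha(\bt,\bs)=\exp\Biggl(\sum_{\substack{g,n\geq0\\2g-2+n>0}}\hbar^{2g-2+n}F^\alpha_{g,n}\Biggr)
=\sum_{p\geq0}\hbar^p\,\tau_\alpha^{(p)}(\bt,\bs).
\end{equation}
Its coefficients lie in the ring $\mathcal P=\Q[\bs][t_1,t_3,t_5,\dots]$. We grade this ring by $\deg t_k=k$ and {\em treat the parameters $\bs$ as scalars of degree zero}. Since $\dim\Mb_{g,n}=3g-3+n$, a monomial $\prod T_{a_i}\prod s_{b_j}$ can occur in \eqref{F} only if $\sum(2a_i+1)+2\sum b_j=r(2g-2+n)$. Hence $\tau_\alpha^{(p)}(\bt,\bz)$ is homogeneous of degree $rp$, and
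\begin{equation}\label{lead}
\tau_\alpha^{(p)}(\bt,\bs)=\tau_\alpha^{(p)}(\bt,\bz)+(\text{terms of degree less than }rp).
\end{equation}

For odd $k>0$ put $\hJ_k=\p/\p t_k$ and $\hJ_{-k}=kt_k$. All indices of $t$ and $\hJ$ below are odd. For even $m\geq-2$ put
\begin{equation}\label{L}
\hL_m=\sum_{\substack{k>0\\k+m>0}}\hJ_{-k}\hJ_{k+m}
+\frac12\sum_{\substack{a,b>0\\a+b=m}}\hJ_a\hJ_b+\frac{\delta_{m,-2}}2\hJ_{-1}^{\,2}.
\end{equation}
We use two known results, on which the original proof also rests. The first is the Virasoro constraints in the absence of $\kappa$ classes.

\begin{theorem}[\cite{Wit,Kon,DVV,GN,CGG}]\label{TV}
For even $m\geq1-r$,
\begin{equation}\label{Vir}
\hJ_{m+r}\cdot\tau_\alpha(\bt,\bz)=\hbar\Bigl(\hL_m+\frac{\delta_{m,0}}8\Bigr)\cdot\tau_\alpha(\bt,\bz).
\end{equation}
\end{theorem}

For $\alpha=1$ this is the Kontsevich--Witten theorem in the form of \cite{DVV}. For $\alpha=0$ these are the constraints \cite{GN} of the Br\'ezin--Gross--Witten tau-function. That it equals $\tau_0(\bt,\bz)$ was conjectured by Norbury and proved by Chidambaram, Garcia-Failde, and Giacchetto \cite{CGG}.

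The second result is due to Manin and Zograf for $\alpha=1$ and to Norbury for $\alpha=0$. Define $q_j,v_k\in\Q[\bs]$ by
\begin{equation}\label{v}
\sum_{j\geq1}q_jz^j=1-e^{-\sum_{j\geq1}s_jz^j},\qquad
v(z)=\sum_kv_kz^k=\sum_{j\geq1}q_j\frac{z^{2j+r}}{(2j+r)!!}.
\end{equation}

\begin{theorem}[\cite{MZ,NorbS}]\label{TT}
\begin{equation}\label{shift}
\tau_\alpha(\bt,\bs)=\tau_\alpha\bigl(\{t_k+\hbar^{-1}v_k\},\bz\bigr).
\end{equation}
\end{theorem}

The substitution converges $\hbar$-adically. Indeed, $v_k=0$ for $k<r+2$, so the term $\hbar^p\tau^{(p)}_\alpha(\bt,\bz)$ produces only powers of $\hbar$ with exponent at least $p-rp/(r+2)=2p/(r+2)$.

The cut-and-join operators of \cite{AWP} are built from the odd series
\begin{equation}\label{f}
f(z)=f_\alpha(z)=\bigl(z^r-rv(z)\bigr)^{1/r}\in z+z^3\Q[\bs][\![z^2]\!].
\end{equation}
In \cite{AWP} this series is introduced by an integral over Hankel's contour $\gamma$,
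\[
f(z)^r=\frac r{2\mathbf i\sqrt{2\pi}}\int_\gamma
\exp\Bigl(\frac{z^2u}2-\sum_{j\geq1}s_ju^{-j}\Bigr)\frac{du}{u^{\alpha+3/2}}.
\]
Termwise integration turns this into \eqref{f}, because $r!!=r$ and Hankel's formula for $1/\Gamma(n+\frac32)$ reads $\int_\gamma e^{z^2u/2}u^{-n-3/2}du=2\mathbf i\sqrt{2\pi}\,z^{2n+1}/(2n+1)!!$ for $z>0$. For odd $k\in\mathbb Z$ let
\begin{equation}\label{Ja}
\hJ_k^\alpha=\sum_{m\geq k}\bigl([z^m]f(z)^k\bigr)\hJ_m,
\end{equation}
and define the {\em cut-and-join operator}
\begin{equation}\label{W}
\hW_\alpha(\bs)=\frac1r\Biggl(
\sum_{\substack{k,m>0\\k+m>r}}\hJ^\alpha_{-k}\hJ^\alpha_{-m}\hJ^\alpha_{k+m-r}
+\frac12\sum_{k,m>0}\hJ^\alpha_{-k-m-r}\hJ^\alpha_k\hJ^\alpha_m
+\frac\alpha2\bigl(\hJ^\alpha_{-1}\bigr)^3+\frac18\hJ^\alpha_{-r}\Biggr).
\end{equation}
It acts on $\mathcal P$, since the terms with $k+m>N+r$ annihilate all polynomials of degree at most $N$. Our aim is a simpler proof of the following theorem.

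\begin{theorem}[Alexandrov \cite{AWP}]\label{MT}
For $\alpha\in\{0,1\}$, the identity
\begin{equation}\label{main}
\tau_\alpha(\bt,\bs)=\exp\bigl(\hbar\hW_\alpha(\bs)\bigr)\cdot1
\end{equation}
holds in $\mathcal P[\![\hbar]\!]$.
\end{theorem}

Comparing the powers of $\hbar$ gives the {\em algebraic topological recursion} of \cite{AWP}.

\begin{corollary}
We have $\tau_\alpha^{(0)}=1$ and $p\,\tau_\alpha^{(p)}(\bt,\bs)=\hW_\alpha(\bs)\cdot\tau_\alpha^{(p-1)}(\bt,\bs)$ for $p\geq1$.
\end{corollary}

\begin{remark}
The condition $k+m>r$ in \eqref{W} removes only the term $k=m=1$ for $\alpha=1$. It is left implicit in \cite{AWP}, where at $\bs=\bz$ this term appears with the vanishing derivative $\p/\p t_{-1}$. Without it the coefficient of $\hbar t_1^3$ on the right of \eqref{main} would be $1/2$ instead of $1/6$.
\end{remark}

The proof in \cite{AWP} goes through the Virasoro group. One writes $f$ as the flow of an implicitly defined vector field and lifts this flow to an operator $\widehat V=\exp\sum a_m\hL_m$. Two lemmas of \cite{H3} state that $\widehat V$ acts on $\tau_\alpha(\bt,\bz)$ as the translation \eqref{shift} and that it conjugates $\hJ_k$ to $\hJ_k^\alpha$. The formula for $\bs=\bz$, found in \cite{KSS,KS2}, is then conjugated by $\widehat V$. A translation was exchanged for a Virasoro group element earlier by Liu and Wang \cite{LW}, who factorize an exponential of the constraints. In \cite{ACoh} Alexandrov extends the method to all semi-simple cohomological field theories. Section~6 of that paper also derives a cut-and-join equation from Virasoro constraints and a {\em deformed dimension constraint} $\hbar\p_\hbar Z=\hH\cdot Z$, with $\hH$ quadratic and independent of $\hbar$.

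The last work is the closest to ours. Proposition \ref{PH} below is a deformed dimension constraint in the sense of \cite{ACoh}, and in the group language our operator $\hH$ would be $\widehat V\hL_0\widehat V^{-1}$. Two observations make the group unnecessary. First, $\hH$ has a closed form in terms of $f/f'$, and the constraint follows directly from a single linear combination of the equations \eqref{Vir}. Second, $\hH$ is triangular, so this constraint alone determines $\tau_\alpha^{(p)}(\bt,\bs)$ from its leading term. This is the classical device used to characterize Jack and Macdonald polynomials \cite[Chapter VI]{Mac}. As a result, no exponential has to be factorized, and the cubic operator \eqref{W} is never conjugated or reordered.

Section \ref{S1} introduces $\hH$ and proves its two properties. Section \ref{S2} deduces Theorem \ref{MT}, including the case $\bs=\bz$, and works out examples. Appendix \ref{A} recalls the proof of Theorem \ref{TT}, so that we rely only on Theorem \ref{TV} and the standard pullback formulas for $\pi$.

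\section{Virasoro grading operator}\label{S1}

The operators $\hJ_k$ and $\hL_m$ lower the degree by $k$ and $m$ respectively, and $\hL_0$ multiplies a homogeneous polynomial by its degree. To an odd Laurent series $a(z)=\sum_{k\geq k_0}a_kz^k$ and an odd power series $\xi(z)=\sum_{m\geq0}\xi_mz^{m+1}$ over $\Q[\bs]$ we attach
\[
\hJ[a]=\sum_ka_k\hJ_k,\qquad\hL[\xi]=\sum_{m\geq0}\xi_m\hL_m.
\]
For instance, $\hJ_k^\alpha=\hJ[f^k]$. These sums are finite on every polynomial, and we apply them to series in $\hbar$ coefficientwise. From \eqref{L} we have $[\hL_m,\hJ_k]=-k\hJ_{k+m}$, that is,
\begin{equation}\label{comm}
\bigl[\hL[\xi],\hJ[a]\bigr]=-\hJ[\xi a'].
\end{equation}

Write $f/f'=z+\sum_{i\geq1}c_iz^{2i+1}$ and define
\begin{equation}\label{H}
\hH=\hL[f/f']=\hL_0+c_1\hL_2+c_2\hL_4+\cdots.
\end{equation}
Then $\hH\cdot1=0$. Since $(f/f')(f^k)'=kf^k$, relation \eqref{comm} gives the first property of $\hH$:
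\begin{equation}\label{HJ}
\bigl[\hH,\hJ_k^\alpha\bigr]=-k\hJ_k^\alpha.
\end{equation}
The second property is the following.

\begin{proposition}\label{PH}
For all $p\geq0$,
\begin{equation}\label{eigen}
\hH\cdot\tau_\alpha^{(p)}(\bt,\bs)=rp\,\tau_\alpha^{(p)}(\bt,\bs).
\end{equation}
\end{proposition}

\begin{proof}
Put $\tau=\tau_\alpha(\bt,\bs)$. By Theorem \ref{TT} and the chain rule, an equation for $\tau_\alpha(\bt,\bz)$ becomes an equation for $\tau$ if we keep the derivatives $\p/\p t_k$ and replace
\[
\hL_m\ \mapsto\ \hL_m+\hbar^{-1}\hJ[z^{m+1}v']\quad(m\geq0),
\qquad\hbar\p_\hbar\ \mapsto\ \hbar\p_\hbar+\hbar^{-1}\hJ[v].
\]
The homogeneity relation $(r\hbar\p_\hbar-\hL_0)\cdot\tau_\alpha(\bt,\bz)=0$ thus becomes
\begin{equation}\label{e1}
(r\hbar\p_\hbar-\hL_0)\cdot\tau=\hbar^{-1}\hJ[zv'-rv]\cdot\tau.
\end{equation}
The constraints \eqref{Vir} with $m>0$ become $\hL_m\cdot\tau=\hbar^{-1}\hJ[z^{m+1}(z^{r-1}-v')]\cdot\tau$ (compare \cite{MuS,LX}). By linearity,
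\begin{equation}\label{e2}
\hL[\xi]\cdot\tau=\hbar^{-1}\hJ\bigl[(z^{r-1}-v')\,\xi\bigr]\cdot\tau
\qquad\text{for every odd }\xi=O(z^3).
\end{equation}
Take $\xi=f/f'-z$, so that $\hL[\xi]=\hH-\hL_0$. Differentiating $f^r=z^r-rv$ gives $f^{r-1}f'=z^{r-1}-v'$, and therefore
\[
(z^{r-1}-v')\,\xi=f^r-z(z^{r-1}-v')=zv'-rv.
\]
So the right hand sides of \eqref{e1} and \eqref{e2} coincide, and $r\hbar\p_\hbar\tau=\hH\cdot\tau$. The coefficient of $\hbar^p$ in this equation is \eqref{eigen}.
\end{proof}

\section{Cut-and-join formula}\label{S2}

\subsection{Proof of Theorem \ref{MT}}
Fix $p\geq0$. We have to show that the polynomial
\[
D=\tau_\alpha^{(p)}(\bt,\bs)-\frac1{p!}\hW_\alpha(\bs)^p\cdot1
\]
vanishes. Note that in every product in \eqref{W} the lower indices add up to $-r$.

\smallskip
\noindent{\em Step 1: $\hH\cdot D=rpD$.}
By \eqref{HJ} and the Leibniz rule, $[\hH,\hW_\alpha(\bs)]=r\hW_\alpha(\bs)$. As $\hH\cdot1=0$, the operator $\hH$ multiplies $\hW_\alpha(\bs)^p\cdot1$ by $rp$. By Proposition \ref{PH} it does the same to $\tau_\alpha^{(p)}(\bt,\bs)$.

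\smallskip
\noindent{\em Step 2: all terms of $D$ have degree less than $rp$.}
By \eqref{Ja}, the difference $\hJ_k^\alpha-\hJ_k$ lowers the degree by more than $k$. Hence $\hW_\alpha(\bz)$ raises the degree by $r$, while $\hW_\alpha(\bs)-\hW_\alpha(\bz)$ raises it by less than $r$. Together with \eqref{lead} this shows that, modulo terms of degree less than $rp$,
\begin{equation}\label{top}
D\equiv\tau_\alpha^{(p)}(\bt,\bz)-\frac1{p!}\hW_\alpha(\bz)^p\cdot1.
\end{equation}
The right hand side is zero by the argument of \cite{KSS,KS2}, which we repeat. From \eqref{L} and \eqref{W},
\[
r\hW_\alpha(\bz)=\sum_{k>0}\hJ_{-k}\Bigl(\hL_{k-r}+\frac{\delta_{k,r}}8\Bigr).
\]
So for $n\geq1$ the constraints \eqref{Vir} with $m=k-r$ give
\[
r\hW_\alpha(\bz)\cdot\tau_\alpha^{(n-1)}(\bt,\bz)
=\sum_{k>0}\hJ_{-k}\hJ_k\cdot\tau_\alpha^{(n)}(\bt,\bz)
=rn\,\tau_\alpha^{(n)}(\bt,\bz).
\]
Since $\tau_\alpha^{(0)}=1$, the right hand side of \eqref{top} vanishes.

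\smallskip
\noindent{\em Step 3: $D=0$.}
Otherwise let $D_N\neq0$ be the homogeneous component of $D$ of the highest degree $N$. By \eqref{H}, the operator $\hH-\hL_0$ lowers the degree, so the component of degree $N$ of $\hH\cdot D$ is $ND_N$. Step 1 then forces $N=rp$, which contradicts Step 2. \qed

\subsection{Weil--Petersson volumes}
This subsection illustrates Proposition \ref{PH} and is not needed for the proof. Let $\tau_\alpha^{(p,j)}$ be the component of $\tau_\alpha^{(p)}(\bt,\bs)$ of degree $rp-2j$. Splitting \eqref{eigen} by degree gives a recursion that inserts the $\kappa$ classes at a fixed order in $\hbar$.

\begin{corollary}
We have $\tau_\alpha^{(p,0)}=\tau_\alpha^{(p)}(\bt,\bz)$ and, for $j\geq1$,
\begin{equation}\label{rec}
\tau_\alpha^{(p,j)}=\frac1{2j}\sum_{i=1}^jc_i\,\hL_{2i}\cdot\tau_\alpha^{(p,j-i)}.
\end{equation}
\end{corollary}

The ordinary and super Weil--Petersson volumes involve only $\kappa_1$, so let $s_j=s\delta_{j,1}$ and $\lambda^2=-2s$. Then $f_0=\lambda^{-1}\sinh\lambda z$ and $f_1^3=3\lambda^{-3}(\lambda z\cosh\lambda z-\sinh\lambda z)$, as in \cite{AWP}. The coefficients $c_i$ are read off from
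\begin{align*}
\frac{f_0}{f_0'}&=\frac{\tanh\lambda z}\lambda=z+\frac{2s}3z^3+\frac{8s^2}{15}z^5+\cdots,\\
\frac{f_1}{f_1'}&=\frac{3(\lambda z\coth\lambda z-1)}{\lambda^2z}
=z+\frac{2s}{15}z^3+\frac{8s^2}{315}z^5+\frac{8s^3}{1575}z^7+\cdots.
\end{align*}
Take $p=2$. For $\alpha=0$ we have $\tau_0^{(2,0)}=\frac9{128}t_1^2$, and \eqref{rec} gives $\tau_0^{(2,1)}=\frac3{128}s$. For $\alpha=1$ we have
\[
\tau_1^{(2,0)}=\frac{t_1^6}{72}+\frac{25\,t_1^3t_3}{48}+\frac{25\,t_3^2}{128}+\frac{5\,t_1t_5}8,
\]
and \eqref{rec} gives
\[
\tau_1^{(2,1)}=s\Bigl(\frac{7\,t_1^4}{144}+\frac{49\,t_1t_3}{192}\Bigr),\qquad
\tau_1^{(2,2)}=\frac{37\,s^2t_1^2}{1152},\qquad
\tau_1^{(2,3)}=\frac{43}{2880}\,\frac{s^3}{3!}.
\]
The constant terms agree with the known values $\int_{\Mb_{2,0}}\Theta_{2,0}\kappa_1=\frac3{128}$ and $\int_{\Mb_{2,0}}\kappa_1^3=\frac{43}{2880}$.

\appendix
\section{The translation formula}\label{A}

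We include the standard proof of Theorem \ref{TT}; see \cite{MZ,NorbS} for the original treatments. Put $\psi=\psi_{n+1}$. On $\Mb_{g,n+1}$ we have \cite{AC,Norb}
\[
\pi^*\kappa_j=\kappa_j-\psi^j,\qquad
\psi\,\pi^*\psi_i=\psi\,\psi_i\quad(i\leq n),\qquad
\psi\,\pi^*\Theta_{g,n}=\Theta_{g,n+1}.
\]
Let $\Omega$ be the integrand in \eqref{F}, and let $\widetilde\Omega$ be the corresponding integrand on $\Mb_{g,n+1}$ with $a_{n+1}=0$. For $j\geq1$ the projection formula and \eqref{v} give
\[
\int_{\Mb_{g,n}}\kappa_j\Omega
=\int_{\Mb_{g,n+1}}\psi^{j+1}\pi^*\Omega
=\int_{\Mb_{g,n+1}}\psi^{j+\alpha}e^{-\sum_is_i\psi^i}\,\widetilde\Omega
=\sum_{k\geq1}\frac{\p q_k}{\p s_j}\int_{\Mb_{g,n+1}}\psi^{k+\alpha}\,\widetilde\Omega.
\]
In terms of generating functions,
\[
\frac{\p F^\alpha_{g,n}}{\p s_j}=\sum_{k\geq1}\frac{\p q_k}{\p s_j}\,\frac{\p F^\alpha_{g,n+1}}{\p T_{k+\alpha}}.
\]
This remains true for unstable $(g,n)$, where we set $F^\alpha_{g,n}=0$, because for dimension reasons $F^\alpha_{0,3}$ and $F^\alpha_{1,1}$ contain no $T_a$ with $a>\alpha$. Therefore
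\[
\frac\p{\p s_j}\tau_\alpha(\bt,\bs)=\hbar^{-1}\sum_k\frac{\p v_k}{\p s_j}\frac\p{\p t_k}\tau_\alpha(\bt,\bs),\qquad j\geq1.
\]
By the chain rule, the right hand side of \eqref{shift} satisfies the same equations. They determine all Taylor coefficients in $\bs$ recursively from the value at $\bs=\bz$, where the two sides of \eqref{shift} agree. \qed

\begin{thebibliography}{CGG25}

\bibitem[Ale11]{KSS} A.~Alexandrov, \emph{Cut-and-join operator representation for Kontsevich--Witten tau-function}, Modern Phys. Lett. A \textbf{26} (2011); arXiv:1009.4887.

\bibitem[Ale18]{KS2} A.~Alexandrov, \emph{Cut-and-join description of generalized Brezin--Gross--Witten model}, Adv. Theor. Math. Phys. \textbf{22} (2018); arXiv:1608.01627.

\bibitem[Ale22]{ACoh} A.~Alexandrov, \emph{Cut-and-join operators in cohomological field theory and topological recursion}, arXiv:2202.09090.

\bibitem[Ale23]{AWP} A.~Alexandrov, \emph{Cut-and-join operators for higher Weil--Petersson volumes}, Bull. Lond. Math. Soc. \textbf{55} (2023), no.~6; arXiv:2109.06582. We refer to the arXiv text.

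\bibitem[Ale24]{H3} A.~Alexandrov, \emph{KP integrability of triple Hodge integrals. III. Cut-and-join description, KdV reduction, and topological recursions}, Comm. Math. Phys. \textbf{405} (2024), 277; arXiv:2108.10023.

\bibitem[AC96]{AC} E.~Arbarello and M.~Cornalba, \emph{Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves}, J. Algebraic Geom. \textbf{5} (1996), 705--749.

\bibitem[CGG25]{CGG} N.~K.~Chidambaram, E.~Garcia-Failde, and A.~Giacchetto, \emph{Relations on $\Mb_{g,n}$ and the negative $r$-spin Witten conjecture}, Invent. Math. \textbf{241} (2025), 929--997.

\bibitem[DVV91]{DVV} R.~Dijkgraaf, H.~Verlinde, and E.~Verlinde, \emph{Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum gravity}, Nuclear Phys. B \textbf{348} (1991), 435--456.

\bibitem[GN92]{GN} D.~J.~Gross and M.~J.~Newman, \emph{Unitary and Hermitian matrices in an external field. II. The Kontsevich model and continuum Virasoro constraints}, Nuclear Phys. B \textbf{380} (1992), 168--180.

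\bibitem[Kon92]{Kon} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. \textbf{147} (1992), 1--23.

\bibitem[LW16]{LW} X.~Liu and G.~Wang, \emph{Connecting the Kontsevich--Witten and Hodge tau-functions by the $\widehat{GL(\infty)}$ operators}, Comm. Math. Phys. \textbf{346} (2016); arXiv:1503.05268.

\bibitem[LX09]{LX} K.~Liu and H.~Xu, \emph{Recursion formulae of higher Weil--Petersson volumes}, Int. Math. Res. Not. (2009), no.~5, 835--859.

\bibitem[Mac95]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MZ00]{MZ} Yu.~I.~Manin and P.~Zograf, \emph{Invertible cohomological field theories and Weil--Petersson volumes}, Ann. Inst. Fourier \textbf{50} (2000), 519--535.

\bibitem[MS08]{MuS} M.~Mulase and B.~Safnuk, \emph{Mirzakhani's recursion relations, Virasoro constraints and the KdV hierarchy}, Indian J. Math. \textbf{50} (2008); arXiv:math/0601194.

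\bibitem[Nor23]{Norb} P.~Norbury, \emph{A new cohomology class on the moduli space of curves}, Geom. Topol. \textbf{27} (2023); arXiv:1712.03662.

\bibitem[Nor26]{NorbS} P.~Norbury, \emph{Enumerative geometry via the moduli space of super Riemann surfaces}, J. Geom. Phys. (2026); arXiv:2005.04378.

\bibitem[Wit91]{Wit} E.~Witten, \emph{Two-dimensional gravity and intersection theory on moduli space}, Surveys in Differential Geometry \textbf{1} (1991), 243--310.

\end{thebibliography}

\end{document}
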